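\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Span}{span}

\newcommand\FF{\mathbb F}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\bA{\mathbb A}
\newcommand\bG{\mathbb G}
\newcommand\bH{\mathbb H}
\newcommand\bK{\mathbb K}
\newcommand\bL{\mathbb L}
\newcommand\bT{\mathbb T}
\newcommand\bU{\mathbb U}
\newcommand\bW{\mathbb W}
\newcommand\bY{\mathbb Y}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
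\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Moore determinants and the closed Drinfeld stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chan and Ivanov that, for inner forms of $\GL_n$, the closed Drinfeld stratum is a maximal variety, each torus eigenspace being irreducible and supported in one explicit degree. The proof consists of two calculations with a Moore determinant. The first, a single step of Euclid's algorithm in a twisted resultant, also proves their inner product formula for all the strata. The second is a Taylor expansion to order two.
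\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hermitian curve $y^q+y=x^{q+1}$ has as many points over $\FF_{q^2}$ as the Weil bound permits, and its cohomology realizes the irreducible representations of dimension $q$ of a Heisenberg group. It is the first in a family of varieties arising from Lusztig's construction of representations of $p$-adic groups \cite{Lus79}. For an inner form of $\GL_n$ this construction leads to parahoric Deligne--Lusztig varieties $X_h$. Their closed Drinfeld stratum is a disjoint union of copies of a variety $X_h^1$, on which two $p$-groups $\bG_h^1(\FF_q)$ and $\bT_h^1(\FF_q)$ act. The main theorem of Chan and Ivanov \cite[Theorem 6.1.1]{CI20} states that every $\bT_h^1(\FF_q)$-eigenspace in the cohomology of $X_h^1$ is irreducible and lies in one explicit degree, and that $X_h^1$ is a maximal variety. In this paper we reprove that theorem (Theorem \ref{t:main}) and the inner product formula for all the strata on which it rests (Theorem \ref{t:inner}). There is no restriction on the local field, the inner form, the character, or $\ell$.

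For division algebras, the theorem was proved at the lowest level by Boyarchenko--Weinstein \cite{BW16}, conjectured by Boyarchenko \cite{Boy12}, and proved by Chan \cite{Cha20}. The argument of \cite{CI20} builds on \cite{Cha20}. It computes spaces of homomorphisms into the cohomology by eliminating coordinates along a Howe factorization, and then locates each eigenspace by a second induction. The inner product formula is obtained from the analysis of Bruhat cells in \cite{CI19}; for other groups see \cite{DI20,Cha24}. Ivanov and Nie \cite{IN24,IN25} have since extended the theorem to general reductive groups, under mild conditions on $p$. Their proof is organized by affine roots and a Howe factorization, and uses Steinberg's cross-section and the cohomology of the Hermitian curve with its Frobenius action. Takaya \cite{Tak26} treats the generic induction step in all characteristics. These last three works are the closest to ours, and they apply to many groups that we do not consider.

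Our proof uses only that $X_h$ is cut out by a Moore determinant $D$. For the inner product formula, we observe that the quotient $D(v')/D(v)$ is a resultant of twisted polynomials. One row operation makes this resultant homogeneous, which produces a $\bG_m$-action with evident fixed points. This replaces the Bruhat and Iwahori decompositions, the criterion for a cell to be empty, and the cross-section. For the degree, we expand $D$ to second order. One trace formula (Lemma \ref{l:pairing}) disposes of all coordinates of less than half the depth at once. The same formula computes the remaining quadratic term, without putting it in normal form or distinguishing parities. This part of the proof concerns graded vector spaces only: neither the representations nor Frobenius are carried through the induction. The Frobenius eigenvalue is read off at the end from the number of points of an affine space. Howe factorizations appear only in Section \ref{s:howe}, where we match our formula for the degree with that of \cite{CI20}.

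Several of the underlying ideas are not new. The description of $X_h$ by a determinant goes back to \cite{Lus79,Boy12}, and the local system of Section \ref{s:local} occurs in \cite{Cha20,CI20}. Computing an inner product from a torus action on a quotient of $X\times X$ is the method of \cite{DL76,Lus79}, and twisted polynomials are due to Ore \cite{Ore33}. Localizing at half the depth is the $p$-adic method of stationary phase (see \cite{DF97}), and such a localization is also proved in \cite{IN25,Tak26}. Lemma \ref{l:gauss} imitates the classical evaluation of the absolute value of a Gauss sum. Finally, \cite[Corollary 6.6.1]{CI20} deduces the dimension from the Frobenius eigenvalue by a point count, and we run that deduction backwards.

\section{Notation}

Throughout, $k$ is a nonarchimedean local field of either characteristic, with uniformizer $\varpi$ and residue field $\FF_q$, and $\ell\nmid q$ is a prime. We write $\breve k$ for the completed maximal unramified extension, $\sigma$ for its Frobenius, and $k_m\subset\breve k$ for the extension of degree $m$. Fix integers $n,h\geq1$ and $0\leq\kappa<n$, and put
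\[
n'=\gcd(n,\kappa),\qquad n_0=n/n',\qquad L=k_n,\qquad U_L^j=1+\varpi^j\cO_L.
\]
Let $\bW_h=\cO_{\breve k}/\varpi^h$ and $\bW_h^1=1+\varpi\bW_h$, and let $[z]$ be the Teichm\"uller lift of $z\in\overline\FF_q$.

We replace varieties by their perfections, which does not change their cohomology, and describe them by their $\overline\FF_q$-points. Coefficients are in $\Ql$. We write $H_c^\bullet$ for the graded space $\bigoplus_i H_c^i$ and $H_c^*$ for the alternating sum. Besides Lang's theorem, base change, the K\"unneth formula and the trace formula, we use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:lang} \cite[Sommes trig., \S\S1--2]{Del77} Let $A$ be a connected commutative group over a finite field $\FF$. For a character $\mu$ of $A(\FF)$, let $\cL_\mu$ be the $\mu$-eigensheaf of the direct image of $\Ql$ under the Lang map. It is a multiplicative local system of rank one, which is unchanged if we enlarge $\FF$ and compose $\mu$ with the norm. We have $u^*\cL_\mu\cong\cL_{\mu\circ u}$ for a homomorphism $u$ of such groups over $\FF$. If $\mu\neq1$, then $H_c^\bullet(A,\cL_\mu)=0$. In particular, the pullback of $\cL_\mu$ along a homomorphism from any connected commutative $\overline\FF_q$-group is either trivial or has $H_c^\bullet=0$.

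\item\label{f:artin} (Artin vanishing and duality.) A local system on $\bA^c$ has $H_c^i=0$ for $i<c$.

\item\label{f:euler} Let a finite group act on a variety $X$. The virtual representation $H_c^*(X)$ has an integer-valued character, hence is self-dual \cite[Proposition 3.3]{DL76}. If $X$ is affine and carries a commuting action of $\bG_m$, then $H_c^*(X)=H_c^*(X^{\bG_m})$ \cite[Proposition 10.15]{DM91}.
\end{enumerate}

\section{An explicit description of the strata}

\subsection{A cyclic basis}

We recall the objects of \cite{CI20}. The inner form is given by the Frobenius $F(g)=b\sigma(g)b^{-1}$ on $\GL_n(\breve k)$. Here $b$ is a monomial matrix whose permutation is translation by a generator of $\bZ/n\bZ$, and whose nonzero entries are powers of $\varpi$ with product $\varpi^\kappa$. Let $x$ be the $F$-fixed point of the diagonal apartment, and form the Moy--Prasad quotients
\[
\bG_h=G_{x,0}/G_{x,(h-1)+}\ \supset\ \bG_h^1=G_{x,0+}/G_{x,(h-1)+},
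\]
with diagonal subgroups $\bT_h\supset\bT_h^1$. For $r\mid n'$, the subgroup $\bL_h^{(r)}\subset\bG_h$ consists of the matrices whose $(i,j)$ entry vanishes unless $n_0r\mid i-j$. Let $\bY\subset\bG_h$ be the group of matrices that differ from the identity only in the off-diagonal entries of the first column; it is denoted $\bU_h\cap F\bU_h^-$ in \cite{CI20}. Then
\[
X_h=\{g\in\bG_h: g^{-1}F(g)\in\bY\},\qquad X_h^1=X_h\cap\bG_h^1.
\]
These varieties are defined over $\FF_{q^n}$, with Frobenius $\Fr_{q^n}=F^n$. The Drinfeld stratification is given by the unions of the $\bG_h(\FF_q)$-translates of the subvarieties $X_h\cap\bL_h^{(r)}\bG_h^1$.

The following basis treats all $\kappa$ alike. Let $K=\breve k(\pi)$ with $\pi^n=\varpi$ and $\sigma(\pi)=\pi$. Normalize $\val(\varpi)=1$, and write $\varpi^s=\pi^{ns}$. The valuation of a vector or matrix is the least valuation of its entries. Let $\phi=\pi^{-\kappa}b\sigma$ act on $K^n$, let $e_0$ be the first standard basis vector, and put $e_i=\phi^ie_0$. Since $b^n=\varpi^\kappa$, this gives a basis indexed by $\bZ/n\bZ$, which we use from now on. We have
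\[
\phi\Big(\sum v_ie_i\Big)=\sum\sigma(v_i)e_{i+1},\qquad F(g)=\phi g\phi^{-1},
\]
and $\GL_n(\breve k)$ is the group of invertible matrices with $g_{ij}\in\pi^{(i-j)\kappa}\breve k$. The valuation of vectors in this basis is $\phi$-invariant, so it represents $x$. Thus $G_{x,0}=\GL_n(\breve k)\cap\GL_n(\cO_K)$, and $G_{x,s+}$ is defined by $\val(g-1)>s$. The descriptions of $\bT_h$, $\bL_h^{(r)}$ and $\bY$ are unaffected by the change of basis.

All our calculations take place in the ring $\Lambda=\cO_K/\pi\varpi^{h-1}$, in which we set $\val(0)=\infty$. We write $u\equiv_s w$ if $\val(u-w)>s$. For $j\in\bZ/n\bZ$, let $\Lambda_j\subset\Lambda$ be the image of $\cO_K\cap\pi^{j\kappa}\breve k$, so that $\Lambda_0=\bW_h$ and
\[
\bG_h=\{g\in\GL_n(\Lambda):g_{ij}\in\Lambda_{i-j}\}.
\]
An element of $\Lambda_j$ is uniquely a sum $\sum[z_s]\varpi^s$ over the $s\in j\kappa/n+\bZ$ with $0\leq s\leq h-1$. We use the $z_s$ as coordinates; $\sigma$ raises them to the $q$th power. The elements of positive valuation form a subgroup $\Lambda_j^+$, which is an affine space of dimension $h-1$.

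\subsection{Moore determinants}\label{s:moore}

Let $\bH$ be either $\bG_h^1$ or one of the groups $\bL_h^{(r)}\bG_h^1$. It is connected, and has the form $\{g\in\GL_n(\Lambda):g_{ij}\in M_{i-j}\}$. We list the sets $M_j$, and define a divisor $\rho$ of $n$:
\begin{itemize}
\item if $\bH=\bG_h^1$, then $\rho=n$, $M_0=\bW_h^1$, and $M_j=\Lambda_j^+$ for $j\neq0$;
\item if $\bH=\bL_h^{(r)}\bG_h^1$, then $\rho=n_0r$, $M_j=\Lambda_j$ for $\rho\mid j$, and $M_j=\Lambda_j^+$ otherwise.
\end{itemize}
Put
\[
X=X_h\cap\bH,\qquad \Gamma=\bH(\FF_q),\qquad T=(\bT_h\cap\bH)(\FF_q),\qquad E=\{v\in\Lambda^n:v_j\in M_j\}.
\]
The group $\Gamma\times T$ acts on $X$ by left and right multiplication, and $\bH$ acts on $E$. We identify $T$ with the group of units $t\in M_0$ fixed by $\sigma^n$, through $t\mapsto\diag(t,\sigma t,\dots,\sigma^{n-1}t)$. For $v\in\Lambda^n$, define
\[
\lambda(v)=\big(v\,\big|\,\phi v\,\big|\cdots\big|\,\phi^{n-1}v\big)=\big(\sigma^j(v_{i-j})\big)_{0\leq i,j<n},\qquad D(v)=\det\lambda(v).
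\]
The map $\lambda$ is additive, and $\lambda(e_0)=1$. For $g\in\Gamma$ and $t\in\Lambda$ we have
\begin{equation}\label{e:lambda}
\begin{gathered}
\lambda(gv)=g\lambda(v),\qquad \lambda(tv)=\lambda(v)\diag(t,\sigma t,\dots,\sigma^{n-1}t),\\
D(\phi v)=(-1)^{n-1}\sigma D(v).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:moore}
The map $\lambda$ identifies $\{v\in E: D(v)\in\bW_h^\times(\FF_q)\}$ with $X$, and $(g,t)\in\Gamma\times T$ acts by $v\mapsto tgv$. For $v\in X$, the first column $(1,y_1,\dots,y_{n-1})$ of $\lambda(v)^{-1}F(\lambda(v))$ is determined by
\begin{equation}\label{e:min}
\phi^nv=v+y_1\phi v+\dots+y_{n-1}\phi^{n-1}v.
\end{equation}
If $\bH=\bG_h^1$, then $\Gamma=\lambda(E(\FF_{q^n}))$.
\end{lemma}

\begin{proof}
Let $g\in\bH$, $v=ge_0$ and $y=g^{-1}F(g)$. Since $F(g)e_i=\phi(ge_{i-1})$, the matrix $y$ fixes $e_1,\dots,e_{n-1}$ if and only if $g=\lambda(v)$. In that case $gye_0=\phi^nv$, and the top left entry of $y$ is $\det y=\sigma D(v)/D(v)$. Moreover $y=1$ if and only if $\phi^nv=v$, and $\phi^n$ acts on the entries of $v$ by $\sigma^n$. Together with \eqref{e:lambda}, this proves all the assertions.
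\end{proof}

\section{Torus eigenspaces and resultants}

We keep the notation of Section \ref{s:moore}, and study the alternating sum of the cohomology of $X$.

\subsection{Irreducibility}

\begin{theorem}\label{t:inner}
For any characters $\theta,\theta'$ of $T$,
\[
\big\langle H_c^*(X)[\theta],H_c^*(X)[\theta']\big\rangle_\Gamma=\#\{\gamma\in\Gal(L/k_\rho):\theta'=\theta\circ\gamma\}.
\]
\end{theorem}

For $\bH=\bL_h^{(r)}\bG_h^1$ this is \cite[Theorem 5.2.1]{CI20}, the group $\Gal(L/k_{n_0r})$ being the rational Weyl group that appears there. For $\bH=\bG_h^1$ it says the following.

\begin{corollary}\label{c:irred}
As $\chi$ runs over the characters of $\bT_h^1(\FF_q)$, the virtual representations $H_c^*(X_h^1)[\chi]$ of $\bG_h^1(\FF_q)$ are orthonormal.
\end{corollary}

\subsection{Twisted resultants}

Consider polynomials $\sum a_j\phi^j$ with $a_j\in\Lambda$, multiplied by the rule $\phi a=\sigma(a)\phi$. They act on $\Lambda^n$. For $P$ of degree $<n$ and $A$ monic of degree $n$, let $\Res(P,A)$ be the determinant of the matrix whose rows are the coefficients of $1,\phi,\dots,\phi^{2n-1}$ in
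\[
P,\ \phi P,\ \dots,\ \phi^{n-1}P,\ A,\ \phi A,\ \dots,\ \phi^{n-1}A.
\]

\begin{lemma}\label{l:res}
Let $v\in\Lambda^n$, $a\in\Lambda$ and $z\in\Lambda^\times$.
\begin{enumerate}[label=(\alph*)]
\item If $Av=0$, then $D(Pv)=\Res(P,A)D(v)$.
\item $\Res(P,A+aP)=\Res(P,A)$.
\item $\Res(zPz^{-1},\sigma^n(z)Az^{-1})=\Res(P,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\phi^iA$ are monic of degrees $n,\dots,2n-1$. Subtracting combinations of them, we reduce each $\phi^iP$ to degree $<n$, and $\Res(P,A)$ is the determinant of these $n$ remainders. If $Av=0$, the remainders express the $\phi^iPv$ in terms of $v,\dots,\phi^{n-1}v$. This proves (a). The substitution in (b) acts by row operations. The substitution in (c) multiplies the $i$th row by $\sigma^i(z)$ and the $i$th column by $\sigma^i(z)^{-1}$, for $0\leq i<2n$.
\end{proof}

\subsection{Proof of Theorem \ref{t:inner}}

Let $\Sigma=\Gamma\backslash(X\times X)$. By \ref{f:euler}, the dual of $H_c^*(X)[\theta]$ is $H_c^*(X)[\theta^{-1}]$. By the K\"unneth formula, the inner product is therefore the multiplicity of the character $\theta^{-1}\boxtimes\theta'$ of $T\times T$ in $H_c^*(\Sigma)$.

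To $(v,v')\in X\times E$ attach the unique polynomials
\[
P=\sum_{j=0}^{n-1}p_j\phi^j,\qquad A=\phi^n-\sum_{j=1}^{n-1}y_j\phi^j-1\qquad(p_j,y_j\in M_j)
\]
with $v'=Pv$ and $Av=0$. By \eqref{e:min} and Lang's theorem, $v\mapsto A$ is a $\Gamma$-torsor over the space of all such $A$. The coefficient vector $\lambda(v)^{-1}v'$ of $P$ is $\Gamma$-invariant, and $(v,v')\mapsto(v,\lambda(v)^{-1}v')$ is an automorphism of $X\times E$. Lemma \ref{l:res}(a) now gives
\[
\Sigma\cong\{(P,A):\Res(P,A)\in\bW_h^\times(\FF_q)\},\qquad (t,t')\cdot(P,A)=(t'Pt^{-1},tAt^{-1}).
\]

For $0\leq i<n$, let $\Sigma^i\subset\Sigma$ be the affine subvariety on which $p_0$ is a unit and $p_j$ is a nonunit for all $j\geq n-i$. On $\Sigma^i$ we may cancel the constant term of $A$, replacing the variable $A$ by
\[
C=A+p_0^{-1}P=\phi^n+\sum_{j=1}^{n-1}c_j\phi^j\qquad(c_j\in M_j).
\]
By Lemma \ref{l:res}(b), the equation becomes $\Res(P,C)\in\bW_h^\times(\FF_q)$, and $(t,t')$ sends $C$ to $tCt^{-1}$. By Lemma \ref{l:res}(c), applied to Teichm\"uller lifts, $z\in\bG_m$ acts on $\Sigma^i$ by
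\[
p_j\mapsto[z]^{1-q^j}p_j,\qquad c_j\mapsto[z]^{q^n-q^j}c_j.
\]
This action commutes with $T\times T$. At a fixed point $(P,C)=(p_0,\phi^n)$, and the resultant is $p_0\sigma(p_0)\cdots\sigma^{n-1}(p_0)$, which is fixed by $\sigma$ exactly when $p_0\in T$. So the fixed locus is $T$, and \ref{f:euler} gives
\begin{equation}\label{e:sigma}
H_c^*(\Sigma^i)=\sum_\theta\theta^{-1}\boxtimes\theta.
\end{equation}
If $\bH=\bG_h^1$, then $\Sigma=\Sigma^0$ and the proof is complete.

Now let $\bH=\bL_h^{(r)}\bG_h^1$. Since $D(v')$ is a unit, some $p_i$ is a unit, and then $\rho\mid i$. Hence $\Sigma$ is the disjoint union of the locally closed subsets $\Sigma_i$, for $\rho\mid i$, on which $p_i$ is the first unit coefficient. Denoting reduction modulo $\pi$ by a bar, the conditions defining $\Sigma^i$ and $\Sigma_i$ are respectively
\[
\bar v'\in\overline\FF_q^\times\bar v+\Span(\phi\bar v,\dots,\phi^{n-1-i}\bar v),\qquad
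\bar v'\in\overline\FF_q^\times\phi^i\bar v+\Span(\phi^{i+1}\bar v,\dots,\phi^{n-1}\bar v).
\]
For $\rho\mid i$ we have $M_{j+i}=M_j$, so $\phi^i$ is an automorphism of $X$ by \eqref{e:lambda}. It commutes with $\Gamma$ and twists the action of $T$ by $\sigma^i$. The map $(v,v')\mapsto(v,\phi^iv')$ carries $\Sigma^i$ onto $\Sigma_i$, so \eqref{e:sigma} yields
\[
H_c^*(\Sigma)=\sum_{\gamma\in\Gal(L/k_\rho)}\ \sum_\theta\theta^{-1}\boxtimes(\theta\circ\gamma).
\]
This proves the theorem. \qed

\section{Maximality of the closed stratum}

From now on $\bH=\bG_h^1$. Thus $X=X_h^1$, $\Gamma=\bG_h^1(\FF_q)$, $T=U_L^1/U_L^h$, and $E=e_0+\bigoplus_j\Lambda_j^+e_j$ is an affine space of dimension $n(h-1)$.

\subsection{The nonvanishing degree}

Let $\chi$ be a character of $T$. For $j\in\bZ/n\bZ$, let $d_j$ be the least integer $d\geq0$ such that $\chi\circ\sigma^j=\chi$ on $U_L^{d+1}$. Then $d_0=0$ and $d_j=d_{-j}\leq d_1\leq h-1$. Define
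\begin{gather*}
\cA_\chi=\{(j,s): j\in\bZ/n\bZ,\ s\in j\kappa/n+\bZ,\ 0<s<d_j\},\\
f_\chi=\#\cA_\chi,\qquad r_\chi=2(n-1)(h-1)-f_\chi.
\end{gather*}
The set $\cA_\chi$ has the involution $(j,s)\mapsto(-j,d_j-s)$. This has no fixed point when $n$ is odd, so $nf_\chi$ is always even. We check in Section \ref{s:howe} that $f_\chi$ and $r_\chi$ are the integers so denoted in \cite{CI20}.

\begin{theorem}\label{t:main}
For every character $\chi$ of $\bT_h^1(\FF_q)$, we have $H_c^i(X_h^1)[\chi]=0$ for $i\neq r_\chi$. The representation $H_c^{r_\chi}(X_h^1)[\chi]$ of $\bG_h^1(\FF_q)$ is irreducible of dimension $q^{nf_\chi/2}$, and its isomorphism class determines $\chi$. For every $i$, the Frobenius $\Fr_{q^n}$ acts on $H_c^i(X_h^1)$ by the scalar $(-1)^iq^{ni/2}$; that is, $X_h^1$ is a maximal variety.
\end{theorem}

\subsection{A local system on affine space}\label{s:local}

View $\bW_h^1$ as a group over $\FF_{q^n}$, with group of rational points $T$. Define $\delta\colon E\to\bW_h^1$ by $\delta(v)=D(v)/\sigma D(v)$, and put
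\[
\cF=\delta^*\cL_\chi\cong D^*\cL_\mu,\qquad\text{where }\mu(t)=\chi(t/\sigma t).
\]
By \eqref{e:lambda}, the map $\delta$ is $\Gamma$-invariant, and $\delta(tv)=\delta(v)\cdot t/\sigma^nt$ for $t\in\bW_h^1$. Let $Z\subset E$ be defined by $v_0=1$. It is an affine space of dimension $(n-1)(h-1)$, and scalar multiplication identifies $\bW_h^1\times Z$ with $E$. In these terms
\[
X=\{(t,v)\in\bW_h^1\times Z:\sigma^n(t)/t=\delta(v)\},
\]
so $X\to Z$ is the pullback of the Lang torsor along $\delta$. Also, $\cF\cong\Ql\boxtimes\cF|_Z$ by \ref{f:lang}. Hence
\begin{equation}\label{e:eigen}
H_c^i(X)[\chi]\cong H_c^i(Z,\cF)\cong H_c^{i+2(h-1)}(E,\cF),
\end{equation}
where the first isomorphism respects Frobenius. Replacing $\chi$ by $\chi^{-1}$ replaces $\cF$ by $\cF^{-1}$ and does not change the $d_j$.

\begin{proposition}\label{p:degree}
The space $H_c^\bullet(E,\cF)$ is concentrated in degree $2\dim E-f_\chi$, and
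\[
\dim H_c^\bullet(E,\cF)\cdot\dim H_c^\bullet(E,\cF^{-1})=q^{nf_\chi}.
\]
\end{proposition}

\subsection{Stationary phase}

In this section we prove Proposition \ref{p:degree}. Put $d=d_1$. If $d=0$, as is the case when $n=1$, then $\cF$ is trivial and $f_\chi=0$, and the proposition is clear. So assume $d>0$. The character $\mu$ is trivial on $U_L^{d+1}$. Hence $\cL_\mu$ comes from $\bW_{d+1}^1$, and its pullback along a map depends only on that map up to $\equiv_d$.

Let $\Gal(L/k_m)$ be the stabilizer of $\chi|_{U_L^d}$. Then $m>1$, and $d_j=d$ exactly when $m\nmid j$. For $s>0$ put
\[
E'=\{v\in E:v_j=0\text{ for }m\nmid j\},\qquad N_s=\Big\{u\in\bigoplus_{m\nmid j}\Lambda_j^+e_j:\val(u)\geq s\Big\}.
\]
We write $v\in E$ as $v'+v''$, where $v'\in E'$ and $v''$ is the sum of the components with $m\nmid j$. Call a matrix \emph{block diagonal} if it is supported on the entries $(i,j)$ with $m\mid i-j$, and \emph{off-block} if it vanishes at these entries. Then $\lambda(v')^{\pm1}$ is block diagonal, and $\lambda(u)$ is off-block for $u\in N_s$. The product of a block diagonal matrix and an off-block matrix is off-block, and so has zero diagonal.

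\begin{lemma}\label{l:pairing}
Let $0<s<d$ and $u\in N_s$. The pullback of $\cL_\mu$ along the homomorphism
\[
N_{d-s}\to\bW_{d+1}^1,\qquad w\mapsto1-\tr\big(\lambda(u)\lambda(w)\big)
\]
is trivial if and only if $\sigma^nu\equiv_su$.
\end{lemma}

\begin{proof}
Fix a nontrivial character $\psi$ of $\FF_q$, and write $\cL_\psi(f)$ for the pullback of the Artin--Schreier sheaf $\cL_\psi$ along a function $f$. There is $\beta\in\FF_{q^n}$ with $\mu(1+[z]\varpi^d)=\psi(\Tr\beta z)$ for $z\in\FF_{q^n}$, where $\Tr$ is the trace to $\FF_q$. The restriction of $\cL_\mu$ to the line $\{1+[z]\varpi^d\}$ is then $\cL_\psi(\beta z)$. Put $\beta_j=\sum_{i=0}^{j-1}\beta^{q^{-i}}$. For $t=1+[z]\varpi^d\in T$ we have
\[
\chi(t/\sigma^jt)=\mu(t\cdot\sigma t\cdots\sigma^{j-1}t)=\psi(\Tr\beta_jz).
\]
So $\beta_j=0$ if and only if $m\mid j$. In particular $\beta_n=0$.

Let $j$ run over the integers $0<j<n$ with $m\nmid j$ and $s+j\kappa/n\in\bZ$. These index both the coordinates of $u$ in valuation $s$ and those of $w$ in valuation $d-s$: let $\xi_j$ be the coefficient of $\varpi^s$ in $u_{-j}$, and let $\eta_j$ be that of $\varpi^{d-s}$ in $w_j$. The trace
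\[
\tr\big(\lambda(u)\lambda(w)\big)=\sum_{0\leq i,l<n}\sigma^l(u_{i-l})\,\sigma^i(w_{l-i})
\]
has valuation at least $d$. Grouping the terms with $l=i+j$ and with $l=i+j-n$, we find that its coefficient of $\varpi^d$ is
\[
\sum_j\Big(\sum_{0\leq i<n-j}(\xi_j^{q^j}\eta_j)^{q^i}+\sum_{n-j\leq i<n}(\xi_j^{q^{j-n}}\eta_j)^{q^i}\Big).
\]
Since $\cL_\psi(\beta f^{q^i})\cong\cL_\psi(\beta^{q^{-i}}f)$ and $\beta_n=0$, the pullback in question is
\[
\cL_\psi\Big(-\sum_j\beta_{n-j}\big(\xi_j^{q^j}-\xi_j^{q^{j-n}}\big)\eta_j\Big).
\]
This is trivial if and only if the linear form in the $\eta_j$ vanishes. As $\beta_{n-j}\neq0$, that means that every $\xi_j$ lies in $\FF_{q^n}$.
\end{proof}

We first apply this to the linear term in the expansion of $D$. Let $S=E'+N_{d/2}$, a coordinate subspace of $E$, and let $a$ be its codimension.

\begin{lemma}\label{l:support}
We have $H_c^\bullet(E,\cF)\cong H_c^\bullet(S,\cF)^{\oplus q^{na}}$.
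\end{lemma}

\begin{proof}
We have $S=\lambda^{-1}(\bK)$, where $\bK\subset\bG_h^1$ is the subgroup of matrices that are block diagonal modulo entries of valuation $\geq d/2$. By \eqref{e:lambda}, distinct $\Gamma$-translates of $S$ are disjoint, and by Lemma \ref{l:moore} their number is
\[
[\Gamma:\Gamma\cap\bK]=\#E(\FF_{q^n})/\#S(\FF_{q^n})=q^{na}.
\]
Since $\cF$ is $\Gamma$-invariant, it remains to show that $H_c^\bullet(E\smallsetminus\Gamma S,\cF)=0$.

Let $V$ be the group of $w\in\bigoplus_j\Lambda_j^+e_j$ with $\val(w)>d/2$. Its cosets are the fibers of a coordinate projection of $E$. They are permuted by $\Gamma$, and $S$ is a union of them. By base change, it is enough to show that $H_c^\bullet(v+V,\cF)=0$ for $v\notin\Gamma S$. For $w\in V$,
\[
D(v+w)/D(v)=\det\big(1+\lambda(v)^{-1}\lambda(w)\big)\equiv_d1+\tr\big(\lambda(v)^{-1}\lambda(w)\big),
\]
and the right side defines a homomorphism $V\to\bW_{d+1}^1$. By \ref{f:lang}, we need only show that the pullback of $\cL_\mu$ along it is nontrivial.

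Replace $v$ by a $\Gamma$-translate for which $s=\val(v'')$ is largest. Then $0<s<d/2$. We claim that $\sigma^nv''\not\equiv_sv''$. Otherwise the leading term $u\in N_s$ of $v''$ is fixed by $\sigma^n$, so $g=\lambda(e_0-u)$ lies in $\Gamma$. But then $gv=v-\lambda(u)v\equiv_sv-u\equiv_sv'$, contradicting the choice of $s$. Next,
\[
\lambda(v)^{-1}=\lambda(v')^{-1}-\lambda(v')^{-1}\lambda(v'')\lambda(v)^{-1}\equiv_s\lambda(v')^{-1}-\lambda(v'').
\]
For $w\in N_{d-s}\subset V$, the matrix $\lambda(v')^{-1}\lambda(w)$ has trace zero. So on $N_{d-s}$ our homomorphism is $w\mapsto1-\tr(\lambda(v'')\lambda(w))$, and the pullback is nontrivial by Lemma \ref{l:pairing}.
\end{proof}

We turn to the quadratic term. Let $\overline N\cong\bA^c$ be the quotient of $N_{d/2}$ by the elements of valuation $>d/2$; the case $c=0$ is allowed.

\begin{lemma}\label{l:gauss}
On $S=E'\times N_{d/2}$ we have $\cF\cong\cF|_{E'}\boxtimes\cG$, where $\cG$ is the pullback of a local system $\overline\cG$ on $\overline N$. Both spaces $H_c^\bullet(\overline N,\overline\cG{}^{\pm1})$ are concentrated in degree $c$, and the product of their dimensions is $q^{nc}$.
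\end{lemma}

\begin{proof}
For $v'\in E'$ and $u\in N_{d/2}$, the matrix $\lambda(v')^{-1}\lambda(u)$ has zero diagonal and is $\equiv_{d/2}\lambda(u)$. Therefore
\[
D(v'+u)/D(v')\equiv_d1-Q(u),\qquad\text{where }Q(u)=\sum_{0\leq i<l<n}\lambda(u)_{il}\lambda(u)_{li}.
\]
Up to $\equiv_d$, the function $Q$ factors through $\overline N$, and we take $\overline\cG=(1-Q)^*\cL_\mu$. Note that
\[
Q(u+w)-Q(w)=Q(u)+\tr\big(\lambda(u)\lambda(w)\big).
\]
Pull back $\overline\cG\boxtimes\overline\cG{}^{-1}$ along the automorphism $(u,w)\mapsto(u+w,w)$ of $\overline N\times\overline N$, and project to $u$. By Lemma \ref{l:pairing} with $s=d/2$, the sheaf is trivial on the fibers over the $q^{nc}$ points of $\overline N(\FF_{q^n})$. On every other fiber it is nontrivial, and has $H_c^\bullet=0$ by \ref{f:lang}. Hence
\[
H_c^\bullet(\overline N,\overline\cG)\otimes H_c^\bullet(\overline N,\overline\cG{}^{-1})
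\]
has dimension $q^{nc}$ and is concentrated in degree $2c$. By \ref{f:artin} both factors vanish in degrees below $c$, so both are concentrated in degree $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:degree}]
We use induction on $n$, for all $k$ and $\kappa$ together. The space $E'$ is the space $E$ attached to the field $k_m$, the rank $n/m$ and the residue of $\kappa$ modulo $n/m$, with $\pi^m$ and $\phi^m$ in place of $\pi$ and $\phi$. This replacement does not change $L$, $q^n$ or $\cL_\chi$. Let $\lambda'$ and $D'$ be the corresponding matrix and determinant. For $v\in E'$, the blocks of $\lambda(v)$ are the $\sigma^i\lambda'(v)$ with $0\leq i<m$. Thus $\delta(v)=D'(v)/\sigma^mD'(v)$, and $\cF|_{E'}$ is the sheaf attached to $\chi$ for the new data. By induction the proposition holds for $E'$, with $f_\chi$ replaced by
\[
f'=\#\{(j,s)\in\cA_\chi:m\mid j\}.
\]

The remaining elements of $\cA_\chi$ have $d_j=d$. Of these, $a$ have $s<d/2$ and $c$ have $s=d/2$. The involution of $\cA_\chi$ shows that $a$ have $s>d/2$. So $f_\chi=f'+2a+c$. By Lemmas \ref{l:support} and \ref{l:gauss}, the space $H_c^\bullet(E,\cF)$ is concentrated in degree
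\[
(2\dim E'-f')+(2\dim N_{d/2}-c)=2(\dim E-a)-f'-c=2\dim E-f_\chi.
\]
The product of the dimensions for $\cF$ and $\cF^{-1}$ is $q^{2na}\cdot q^{nf'}\cdot q^{nc}=q^{nf_\chi}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

By \eqref{e:eigen} and Proposition \ref{p:degree}, the eigenspace $H_c^\bullet(X)[\chi]$ is concentrated in degree $2n(h-1)-f_\chi-2(h-1)=r_\chi$. Call it $V_\chi$. By Corollary \ref{c:irred}, the $V_\chi$ are irreducible and pairwise nonisomorphic. By \ref{f:euler}, $V_{\chi^{-1}}$ is dual to $V_\chi$, so Proposition \ref{p:degree} gives $\dim V_\chi=q^{nf_\chi/2}$.

Since $\Fr_{q^n}$ commutes with $\Gamma\times T$, it acts on $V_\chi$ by a scalar $\omega$. For $v\in Z(\FF_{q^n})$ we have $\lambda(v)\in\Gamma$ by Lemma \ref{l:moore}. Hence $\delta(v)=1$, and Frobenius acts trivially on the stalk of $\cF$ at $v$. The trace formula for $\cF$ on $Z$ therefore reads
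\[
(-1)^{r_\chi}\,\omega\,q^{nf_\chi/2}=\#Z(\FF_{q^n})=q^{n(n-1)(h-1)}.
\]
Thus $\omega=(-1)^{r_\chi}q^{nr_\chi/2}$. As $H_c^i(X)$ is the sum of the $V_\chi$ with $r_\chi=i$, the theorem follows. \qed

\subsection{Howe factorizations}\label{s:howe}

In \cite{CI20} the degree is expressed through a factorization $\chi=\prod_{t=1}^{d'}\chi_t\circ\Nm_{L/k_{m_t}}$. Here
\[
1=m_0\leq m_1<\dots<m_{d'},\qquad m_0\mid m_1\mid\dots\mid m_{d'}\mid n,\qquad h=h_0\geq h_1>\dots>h_{d'}.
\]
For $t\geq1$ we have $h_t\geq2$, the character $\chi_t$ is trivial on $U_{k_{m_t}}^{h_t}$, and its restriction to $U_{k_{m_t}}^{h_t-1}$ has trivial stabilizer in $\Gal(k_{m_t}/k)$. Put $l_t=\lcm(m_t,n_0)$.

\begin{lemma}
We have $r_\chi=2(n'-1)+2e_\chi+f_\chi$, with
\begin{align*}
e_\chi&=\Big(\frac n{m_{d'}}-1\Big)(h_{d'}-1)-\Big(\frac n{l_{d'}}-1\Big)-(h_0-h_{d'})+\sum_{t=0}^{d'-1}\frac n{m_t}(h_t-h_{t+1}),\\
f_\chi&=-\Big(n-\frac n{m_{d'}}\Big)-\Big(n'-\frac n{l_{d'}}\Big)+\sum_{t=0}^{d'-1}\Big(\frac n{m_t}-\frac n{m_{t+1}}\Big)h_{t+1}.
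\end{align*}
\end{lemma}

\begin{proof}
If $m_{d'}\mid j$, then $d_j=0$. Suppose that $m_t\mid j$ and $m_{t+1}\nmid j$. The first $t$ factors of $\chi$ are $\sigma^j$-invariant, and the norm of an unramified extension is surjective on each step of the unit filtration. Hence $d_j=h_{t+1}-1$. Such a $j$ contributes $h_{t+1}-1$ elements to $\cA_\chi$ if $n_0\nmid j$, and one fewer if $n_0\mid j$. Therefore
\begin{equation}\label{e:f}
f_\chi=\sum_{t=0}^{d'-1}\Big[\Big(\frac n{m_t}-\frac n{m_{t+1}}\Big)(h_{t+1}-1)-\Big(\frac n{l_t}-\frac n{l_{t+1}}\Big)\Big],
\end{equation}
which telescopes to the stated expression. The sums over $t$ in $e_\chi$ and $f_\chi$ add up to $nh-nh_{d'}/m_{d'}$. This gives $e_\chi+f_\chi=(n-1)(h-1)-(n'-1)$, and the formula for $r_\chi$ follows.
\end{proof}

\begin{remark}
These are the formulas of \cite[Theorem 6.1.1]{CI20}, except that the January 2020 version prints the first term of $f_\chi$ with a plus sign. This is a misprint. The calculation in Section 6.4 of that paper gives \eqref{e:f}, and its Corollary 6.1.2 also agrees with our sign. With the printed sign, the case $n=h=2$, $\kappa=1$, $\chi\neq\chi\circ\sigma$ would give $r_\chi=3$, although $X_h^1$ is then a curve.
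\end{remark}

\end{document}
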